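# Exponentially accurate homogenization of Schrödinger operators with large oscillating potentials: all scale ratios and the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancès, Garrigue and Gontier approximated the resolvent of $H^\varepsilon=-\Delta+\varepsilon^{-1}v(x,x/\varepsilon)+W(x)$ to order $\varepsilon^2$, for periodic data and $1/\varepsilon\in\mathbb N$. We prove resolvent estimates of every order, for all small real $\varepsilon$ and without periodicity in $x$. If the data are analytic in $x$ in a tube of radius $\rho$, the error is $O(e^{-c/\varepsilon})$ for every $c<\rho g$, where $g$ is the length of the shortest fast frequency. The constant $\rho g$ is sharp. For data periodic in $x$, finite Hermitian matrices describe the spectrum, density of states and dynamics of the incommensurate operator to the same accuracy, including at band crossings.

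## 1. Introduction and results

### 1.1 Setting

Let $\Gamma\subset\mathbb R^d$ be a lattice, and give $\mathbb T=\mathbb R^d/\Gamma$ its normalized measure. Put
$$\Gamma^*=\{n:n\cdot\Gamma\subset2\pi\mathbb Z\},\qquad g=\min\{|n|:n\in\Gamma^*\setminus\{0\}\}.$$
Let $P$ denote averaging over $y\in\mathbb T$. Write $Q=1-P$ and $D=-i\nabla_x$. For real $v(x,y)$ and $W(x)$ with $Pv=0$, we study
$$H^\varepsilon=-\Delta+\varepsilon^{-1}v(x,x/\varepsilon)+W(x)\quad\text{on }L^2(\mathbb R^d).$$
With $\Delta_y^{-1}$ acting on mean-zero functions, the homogenized operator is
$$H^0=-\Delta+V+W,\qquad V=P(v\chi),\qquad \chi=\Delta_y^{-1}v .$$

We use two hypotheses. Both require only continuity in $y$.

* $(\mathrm H_N)$, for $N\ge1$: $v\in C_b^{N+1}(\mathbb R^d;C(\mathbb T))$ and $W\in W^{N-1,\infty}(\mathbb R^d)$.
* $(\mathrm A_\rho)$: $v$ and $W$ extend to bounded holomorphic functions on $\{x\in\mathbb C^d:|\operatorname{Im}x|<\rho\}$, with values in $C(\mathbb T)$ and $\mathbb C$ respectively.

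They give two regimes, each with a truncation order $N$ and an accuracy $\delta$.

* **Regime (F):** $(\mathrm H_N)$ holds, $N$ is fixed, and $\delta=\varepsilon^N$.
* **Regime (A):** $(\mathrm A_\rho)$ holds, $c\in(0,\rho g)$ is fixed, $N=\lfloor c/\varepsilon\rfloor$, and $\delta=e^{-c/\varepsilon}$.

Constants never depend on $\varepsilon$. We write $\|f\|_{\mathcal A_\rho}=\|e^{\rho|D|}f\|_{L^2}$. For a formal series $Z=\sum\varepsilon^jZ_j$, we write $Z^{(N)}=\sum_{j<N}\varepsilon^jZ_j$. Terms with negative index are zero.

### 1.2 Previous results

The limit $H^0$ and the two-scale ansatz go back to [BLP]. First-order estimates were proved on bounded domains in [Zh], and for purely periodic coefficients in [MS]. For systems with a slowly varying envelope, the recent papers [Ba, DGJ] give norm-resolvent convergence at rate $\varepsilon$, for all real $\varepsilon$.

The best result I know for $H^\varepsilon$ is [CGG, Theorem 2.3]. For $\Gamma$-periodic data and $1/\varepsilon\in\mathbb N$, it approximates the resolvent from $H^1$ to $H^1$ with error $O(\varepsilon^2)$. That paper also states $O(\varepsilon^4)$ approximations of eigenvalues, and of the density of states at nondegenerate energies. It leaves open three questions:

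1. the case of irrational $\varepsilon$;
2. uniformity in $p$ when $\varepsilon=p/q$ (Remark 2.2 there);
3. a conjectured $O(\varepsilon^3)$ eigenfunction estimate (Appendix B there).

Higher accuracy is known for related problems. Senik [Se] obtains second-order $L^2$ estimates for locally periodic divergence-form operators. Drouot [Dr] gives full resonance expansions for compactly supported oscillating potentials of bounded amplitude. Borisov [Bo] gives full resolvent expansions for perturbations that are small from $H^1$ to $H^{-1}$, which $\varepsilon^{-1}v(x,x/\varepsilon)$ is not. Kamotski, Matthies and Smyshlyaev [KMS] obtain exponentially small errors for $-\operatorname{div}A(x/\varepsilon)\nabla$ by optimal truncation, with a lower bound of the same form in one dimension; see [AV] for eigenvalue expansions. To my knowledge, the optimal constant in such an exponent has not been identified before.

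### 1.3 The resolvent

Decompose a function $X(x,y)$ as $X=u+w$, with $u=PX$ and $w=QX$. Put $S=P+\varepsilon Q$ and $B=S^2$. Since $Pv=0$,
$$L:=S\big[-(\nabla_x+\varepsilon^{-1}\nabla_y)^2+\varepsilon^{-1}v+W\big]S=L_0+\varepsilon L_1+\varepsilon^2L_2,$$
where
$$L_0X=(-\Delta_x+W)u+P(vw)+vu-\Delta_yw,$$
$$L_1X=-2\nabla_x\cdot\nabla_yw+Q(vw),\qquad L_2X=(-\Delta_x+W)w .$$
For $z\notin\sigma(H^0)$ and $f=f(x)$, the equation $(L-zB)X=f$ has a unique formal solution $X=\sum\varepsilon^j(u_j+w_j)$. It is given by
$$\begin{aligned}r_j&=\Delta_y^{-1}\big(L_1w_{j-1}+(L_2-z)w_{j-2}\big),\\ u_j&=(H^0-z)^{-1}\big(\delta_{j0}f-P(vr_j)\big),\qquad w_j=\chi u_j+r_j .\end{aligned}\tag{1}$$
Write $F_\varepsilon(x)=F(x,x/\varepsilon)$, and define
$$JX=(SX)_\varepsilon,\qquad \mathcal R_Nf=JX^{(N)} .$$
The operators $\mathcal R_1$ and $\mathcal R_2$ are the approximations $\mathcal M^{\varepsilon,(1)}(H^0-z)^{-1}$ and $\widetilde{\mathcal M}^{\varepsilon,(2)}(H^0-z)^{-1}$ of [CGG].

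**Theorem 1.** Let $\mathscr C\subset\mathbb C\setminus\sigma(H^0)$ be compact. For all $z\in\mathscr C$ and all sufficiently small real $\varepsilon>0$, we have $z\notin\sigma(H^\varepsilon)$ and the following estimates.

(a) Under $(\mathrm H_N)$,
$$\|(H^\varepsilon-z)^{-1}-\mathcal R_N\|_{H^{N-1}\to H^1}\le C\varepsilon^N .$$

(b) Under $(\mathrm A_\rho)$, for every $c\in(0,\rho g)$ there is $C$ such that, simultaneously for all $N\ge1$,
$$\|(H^\varepsilon-z)^{-1}-\mathcal R_N\|_{\mathcal A_\rho\to H^1}\le C\,N!\,(\varepsilon/c)^N. \tag{2}$$
In particular, in regime (A) the left side is at most $Ce^{-c/\varepsilon}$.

(c) In either regime, with no loss of derivatives,
$$\|(H^\varepsilon-z)^{-1}-\mathcal G-\mathcal R_N\mathcal K\|_{H^{-1}\to H^1}\le C\delta .$$
Here $\mathcal G$ and $\mathcal K$ are the explicit Born sums (14). They have $O(\log(1/\delta))$ terms, and the only inverse they contain is $(1-\Delta)^{-1}$.

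In the commensurate case the proof applies verbatim on each Bloch fibre of any supercell, for $z$ away from the spectrum of that fibre of $H^0$. The constants do not depend on the supercell, which settles question 2.

### 1.4 The spectrum

Assume now that $v(\cdot,y)$ and $W$ are periodic under a lattice $\mathbb L$, with cell $\Omega$. No relation between $\mathbb L$ and $\varepsilon\Gamma$ is assumed, so $H^\varepsilon$ in general has no Bloch decomposition. Let $\mathcal N^\varepsilon$ be its integrated density of states per cell, whose definition is recalled in §5.

Let $dk$ be normalized measure on $\mathbb R^d/\mathbb L^*$. Let $E_1(k)\le E_2(k)\le\cdots$ be the eigenvalues of the Bloch fibre $H^0_k$, acting on the space $L^2_k$ of $k$-quasiperiodic functions.

Fix $E_*>\inf\sigma(H^0)$. Choose a bounded measurable integer function $m(k)\ge1$ and $\eta>0$ with
$$E_{m(k)+1}(k)\ge E_*+2,\qquad E_{m(k)+1}(k)-E_{m(k)}(k)\ge\eta .$$
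This is possible locally in $k$, hence everywhere by compactness. No gap in $\sigma(H^0)$ is needed.

In §4 an explicit recursion produces Hermitian matrices $M_j(k)$ of size $m(k)$, independent of $\varepsilon$. The matrix $M_0(k)$ has eigenvalues $E_1(k),\dots,E_{m(k)}(k)$. Let $\mathbf M$ be multiplication by $M^{(N)}(k)$ on $\mathfrak B=\int^\oplus\mathbb C^{m(k)}dk$, and set
$$\mathcal N_{\mathbf M}(E)=\int\operatorname{tr}\mathbf 1\big(M^{(N)}(k)\le E\big)\,dk .$$
Call $E$ *regular* if, whenever $E_\ell(k)=E$, this eigenvalue is simple and $\nabla E_\ell(k)\ne0$.

**Theorem 2.** In either regime, the following hold for all sufficiently small real $\varepsilon>0$.

(a) For every $E\le E_*$,
$$\mathcal N_{\mathbf M}(E-C\delta)\le\mathcal N^\varepsilon(E)\le\mathcal N_{\mathbf M}(E+C\delta).$$

(b) Every point of $\sigma(H^\varepsilon)\cap(-\infty,E_*]$ is within $C\delta$ of $\sigma(\mathbf M)$. Every point of $\sigma(\mathbf M)$ is within $C\delta$ of $\sigma(H^\varepsilon)$.

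(c) There is an explicit map $\mathcal J:\mathfrak B\to H^1(\mathbb R^d)$, within $C\varepsilon$ of an isometry into $L^2$, such that for all $t\in\mathbb R$,
$$\|e^{-itH^\varepsilon}\mathcal J-\mathcal Je^{-it\mathbf M}\|_{\mathfrak B\to H^1}\le C(1+|t|)\delta .$$

(d) Let $E$ be regular. In regime (F) there are numbers $\nu_j(E)$ with
$$\mathcal N^\varepsilon(E)=\sum_{j<N}\nu_j(E)\varepsilon^j+O(\varepsilon^N).$$
In regime (A), if also $E\in\sigma(H^0)$, all gaps of $H^\varepsilon$ meeting a fixed neighbourhood of $E$ have length $O(e^{-c/\varepsilon})$.

Theorems 1 and 2 answer question 1. Question 3 is treated in Corollary 9.

### 1.5 Sharpness

Fix $n\in\Gamma^*$ with $|n|=g$, and take $W=0$ and $\mathbb L=\Gamma$. If $v=a(n\cdot x)\cos(n\cdot y)$, then $-v$ is a translate of $v$ in $y$. Hence $v$ and $-v$ have the same $H^0$ and the same matrices $M_j$. Put
$$\omega(\varepsilon)=\inf\sigma(H^\varepsilon[v])-\inf\sigma(H^\varepsilon[-v]).$$
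Any approximation of the bottom of the spectrum built from the $M_j$ has error at least $\omega(\varepsilon)/2$ for one of the two signs.

**Theorem 3.** The following hold for every $d$, $\Gamma$, $\rho>0$ and $N\ge1$.

(a) For $v=2\cos(n\cdot y)$ and $z=-1-2g^{-2}$, the family of estimates (2) fails for every $c>\rho g$, even with $L^2$ in place of $H^1$.

(b) There is $v$ of the above form satisfying $(\mathrm A_\rho)$ with $\omega(\varepsilon)\ge\varepsilon e^{-\rho g/\varepsilon}$ whenever $1/\varepsilon\in\mathbb N$.

(c) There is $v$ of the above form, of class $C^{N,\alpha}$ in $x$ for every $\alpha<1$, with $\omega(\varepsilon)\ge\varepsilon^N\log_2(1/\varepsilon)$ for $\varepsilon=2^{-j}$, $j\ge1$.

Thus the threshold $\rho g$ is optimal in (2) and in Theorem 2. The endpoint $c=\rho g$ is not decided here. The $N+1$ derivatives of $v$ required in Theorem 2 are also optimal.

Part (c) with $N=2$ has a consequence for the arXiv version of [CGG], which assumes only $v\in C^2$ in $x$. That hypothesis is too weak for the bound $|E^\varepsilon_{1,0}-E^{0,\varepsilon}_{1,0}|\le C\varepsilon^2$ of its Theorem 2.7. Our results show that $C^3$ suffices for second order.

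**Method.** Section 2 follows the residual method of [BLP, CGG]. The main new step is §3. After truncation to slow frequencies $|\xi|\le R$, the two-scale problem is holomorphic in complex $\varepsilon$ on a disc of radius almost $g/R$. Successive truncations differ by about $e^{-\rho R}$, and Cauchy's estimate turns these two facts into the constant $\rho g$. Frequency truncation was used for exponential averaging in [Ma]. Deriving factorial bounds from exponentially close holomorphic functions is in the spirit of the Ramis–Sibuya theorem.

## 2. From formal solutions to true solutions

For integers $s\ge0$, let $\mathcal Y^s$ be one of the two scales
$$\text{(I)}\quad H^s(\mathbb R^d;C(\mathbb T)),\qquad\qquad\text{(II)}\quad H^{s+d}(\mathbb R^d;L^2(\mathbb T)),$$
defined by square-integrable weak derivatives. Let
$$\mathcal X^s=\{X:\ X,\ \nabla_yX,\ \Delta_yX\in\mathcal Y^s\}.$$
We use (I) under $(\mathrm H_N)$ and (II) under $(\mathrm A_\rho)$. In both cases smooth functions are dense, and $\Delta_y^{-1}Q:\mathcal Y^s\to\mathcal X^s$ is bounded. For (I), this follows from $W^{2,p}$ regularity on $\mathbb T$ with $p>d$.

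Put $J'F=(S^{-1}F)_\varepsilon$.

**Lemma 4.** For $0<\varepsilon\le1$,
$$\|JX\|_{H^1}\le C\|X\|_{\mathcal X^1},\qquad\|JX-PX\|_{L^2}\le C\varepsilon\|X\|_{\mathcal Y^0},$$
$$\|J'F\|_{H^{-1}}\le C\|F\|_{\mathcal Y^1},\qquad\|J'F\|_{L^2}\le C\varepsilon^{-1}\|F\|_{\mathcal Y^0}.$$
Moreover, $H^\varepsilon J=J'L$ and $J=J'B$ on $\mathcal X^2$.

*Proof.* We first claim that $\|F_\varepsilon\|_{L^2}\le C\|F\|_{\mathcal Y^0}$. This is immediate for (I). For (II), apply Cauchy–Schwarz to
$$\widehat{F_\varepsilon}(p)=\sum_{n\in\Gamma^*}\hat F(p-n/\varepsilon,n),$$
using that $\sum_n(1+|p-n/\varepsilon|^2)^{-d}$ is bounded uniformly in $p$ and $\varepsilon\le1$.

The chain rule and density now give everything except the $H^{-1}$ bound. For that, put $h=\nabla_y\Delta_y^{-1}QF$ and use
$$\varepsilon^{-1}(QF)_\varepsilon=\operatorname{div}(h_\varepsilon)-(\operatorname{div}_xh)_\varepsilon .\qquad\square$$

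The last identity with $F=v$ gives
$$|\langle\phi,\varepsilon^{-1}v_\varepsilon\phi'\rangle|\le C\big(\|\phi\|_{H^1}\|\phi'\|_{L^2}+\|\phi\|_{L^2}\|\phi'\|_{H^1}\big).\tag{3}$$
Hence there is a fixed $\mu$ such that, as quadratic forms,
$$\tfrac12(1-\Delta)\le H^\varepsilon+\mu\le C(1-\Delta),\qquad0\le\varepsilon\le1.\tag{4}$$

**Proof of Theorem 1(a).** Under $(\mathrm H_N)$, the operator $(H^0-z)^{-1}$ maps $H^{s-2}$ to $H^s$ for $2\le s\le N+1$. Induction in (1) gives
$$\|X_j\|_{\mathcal X^{N+1-j}}\le C\|f\|_{H^{N-1}},\qquad0\le j<N.\tag{5}$$
Here the product $Ww_{j-2}$ occurs only for $j\ge2$, so it needs at most $N-1$ derivatives of $W$.

By construction,
$$(L-zB)X^{(N)}-f=\varepsilon^N\big(L_1w_{N-1}+(L_2-z)w_{N-2}\big)+\varepsilon^{N+1}(L_2-z)w_{N-1}.$$
Apply $J'$. Use the $H^{-1}$ bound of Lemma 4 on the first term and the $L^2$ bound on the second. This gives
$$\|(H^\varepsilon-z)\mathcal R_Nf-f\|_{H^{-1}}\le C\varepsilon^N\big(\|X_{N-1}\|_{\mathcal X^2}+\|X_{N-2}\|_{\mathcal X^3}\big),\tag{6}$$
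with $C$ independent of $N$.

Take $N=1$ and $z=-\mu$. Then (4)–(6) and Lemma 4 yield
$$\|(H^\varepsilon+\mu)^{-1}-(H^0+\mu)^{-1}\|_{L^2\to L^2}\le C\varepsilon .\tag{7}$$
So $\mathscr C$ stays at a fixed positive distance from $\sigma(H^\varepsilon)$ for small $\varepsilon$. By (4) and the spectral theorem,
$$\|(H^\varepsilon-z)^{-1}\|_{H^{-1}\to H^1}\le C.\tag{8}$$
Estimates (5), (6) and (8) prove (a). $\square$

## 3. The growth of the coefficients

Assume $(\mathrm A_\rho)$ and fix $c\in(0,\rho g)$. Choose
$$0<\kappa<g,\qquad0<\sigma_0<\sigma_1<\sigma_2<\rho,\qquad c=\kappa\sigma_0 .$$
Let $\mathfrak h$ be $L^2(\mathbb R^d)$ or, for periodic data, $L^2_k$. Put
$$\mathcal H=\mathfrak h\otimes L^2(\mathbb T),\qquad\mathcal H_2=\mathfrak h\otimes H^2(\mathbb T).$$
For integers $R\ge1$, let $\Pi_R=\mathbf 1(|D|\le R)$ and $\mathbb D_R=\{\varepsilon\in\mathbb C:|\varepsilon|\le\kappa/R\}$.

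In this section $z$ stays in a bounded set, at a fixed positive distance from the spectrum of $H^0$ on $\mathfrak h$. Constants are uniform in such $z$ and in $k$.

**Lemma 5.** There is $R_0$ such that, for $R\ge R_0$ and $\varepsilon\in\mathbb D_R$, the operator $A_R=\Pi_R(L-zB)\Pi_R$ is invertible on $\Pi_R\mathcal H$. Its inverse is holomorphic in $\varepsilon$, and
$$\|A_R^{-1}\Pi_R\|_{\mathcal H\to\mathcal H_2}\le C,\qquad\|SA_R^{-1}\Pi_RS-(H^0-z)^{-1}P\|_{\mathcal H\to\mathcal H}\le C/R.\tag{9}$$
For $f=f(x)$, the functions $X^R=A_R^{-1}\Pi_Rf$ satisfy
$$\|X^{R+1}-X^R\|_{\mathcal H_2}\le Ce^{-\sigma_1R}\|f\|_{\mathcal A_\rho}\qquad\text{on }\mathbb D_{R+1}.\tag{10}$$

*Proof.* Write $\Pi=\Pi_R$.

*Step 1: the oscillating block.* On $Q\Pi\mathcal H$, let $T(\varepsilon)=-(\nabla_y+\varepsilon\nabla_x)^2$. If $\vartheta$ is the angle between $n\neq0$ and $\xi$, its symbol factors as
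$$|n|^2+2\varepsilon n\cdot\xi+\varepsilon^2|\xi|^2=\big(|n|+\varepsilon|\xi|e^{i\vartheta}\big)\big(|n|+\varepsilon|\xi|e^{-i\vartheta}\big).$$
Since $|\varepsilon||\xi|\le\kappa<g$, the modulus is at least $(1-\kappa/g)^2|n|^2$. Thus $T(\varepsilon)^{-1}$ is uniformly bounded from $\mathcal H$ to $\mathcal H_2$. Moreover, the symbol of $T(\varepsilon)^{-1}-T(0)^{-1}$ is $O(|\varepsilon||\xi|)$.

For large $R$, a Neumann series shows that
$$\tilde T=T(\varepsilon)+\Pi\big(\varepsilon Qv+\varepsilon^2(W-z)\big)$$
is invertible on $Q\Pi\mathcal H$, with $\tilde T^{-1}=T(\varepsilon)^{-1}+O(|\varepsilon|)$ from $\mathcal H$ to $\mathcal H_2$.

*Step 2: the Schur complement.* The equation $A_R(u+w)=F$ reads
$$(-\Delta-z)u+\Pi Wu+\Pi P(vw)=PF,\qquad\tilde Tw+\Pi(vu)=QF.\tag{11}$$
Eliminating $w$ leaves the bounded operator
$$\Sigma=-\Delta-z+\Pi W-\Pi Pv\tilde T^{-1}\Pi v\quad\text{on }\Pi\mathfrak h .$$
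By Step 1 and $\|1-\Pi\|_{H^1\to L^2}\le1/R$,
$$\|\tilde T^{-1}\Pi(vu)+\chi u\|+\|(1-\Pi)(V+W)u\|\le CR^{-1}\|u\|_{H^1}.$$
Therefore
$$\|\Sigma u-(H^0-z)u\|\le CR^{-1}\|u\|_{H^1},\qquad u\in\Pi\mathfrak h.\tag{12}$$
For large $R$ this gives $\|u\|_{H^2}\le C\|\Sigma u\|$. The adjoint $\Sigma(\varepsilon,z)^*=\Sigma(\bar\varepsilon,\bar z)$ obeys the same bound, so $\Sigma$ is invertible. This proves invertibility of $A_R$, holomorphy, and the first bound in (9).

For the second bound, note that $S=P+O(1/R)$ and $PA_R^{-1}\Pi P=\Sigma^{-1}\Pi P$. Then use (12) and $\|(H^0-z)^{-1}(1-\Pi)\|\le CR^{-2}$.

*Step 3: a weighted bound.* Let $\|X\|_*^2$ be the average of $\|e^{\zeta\cdot D}X\|^2$ over the real sphere $|\zeta|=\sigma_2$. This is a Fourier-multiplier norm, and
$$C^{-1}\|e^{\sigma_1|D|}X\|\le\|X\|_*\le\|e^{\sigma_2|D|}X\|.$$
The lower bound comes from a fixed spherical cap around the direction of $\xi$.

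For band-limited $X$, shifting the contour gives $e^{\zeta\cdot D}(vX)=v(x-i\zeta,y)\,e^{\zeta\cdot D}X$. Hence $\|vX\|_*\le C\|X\|_*$, and likewise for $W$.

Write $X^R=u+w$. Its weighted norm is finite because it is band-limited. The second equation in (11) gives $\|w\|_*\le C\|u\|_*+C|\varepsilon|\|w\|_*$, so $\|w\|_*\le C\|u\|_*$ for large $R$. The first equation then gives
$$\|\Delta u\|_*\le\|f\|_*+C_1\|u\|_* .$$
Split $u$ at the fixed frequency $b=\sqrt{2C_1}$:
$$\|u\|_*\le e^{\sigma_2b}\|u\|+b^{-2}\|\Delta u\|_*\le e^{\sigma_2b}\|u\|+b^{-2}\|f\|_*+\tfrac12\|u\|_* .$$
Together with (9), this proves $\|X^R\|_*\le C\|f\|_{\mathcal A_\rho}$.

*Step 4: increments.* The constant-coefficient terms of $L-zB$ preserve Fourier support in $x$. Hence
$$A_{R+1}(X^{R+1}-X^R)=(\Pi_{R+1}-\Pi_R)\big[f-Wu-P(vw)-vu-\varepsilon Q(vw)-\varepsilon^2Ww\big].$$
By Step 3, the bracket has $\|\cdot\|_*$-norm at most $C\|f\|_{\mathcal A_\rho}$. The right side therefore has $\mathcal H$-norm at most $Ce^{-\sigma_1R}\|f\|_{\mathcal A_\rho}$. Now (9) gives (10). $\square$

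Call a sequence of holomorphic maps $Z^R:\mathbb D_R\to\Pi_R\mathcal H_2$, $R\ge R_0$, *admissible* if
$$\|Z^R\|\le C\ \text{ on }\mathbb D_R,\qquad\|Z^{R+1}-Z^R\|\le Ce^{-\sigma_1R}\ \text{ on }\mathbb D_{R+1}.$$
We use the same term for finite tuples of such maps, and for matrix-valued maps.

**Lemma 6.** Let $Z^R$ be admissible. For every $s\ge0$, its Taylor coefficients $Z_j^R$ at $\varepsilon=0$ converge in the norm $\|(1+|D|)^s\cdot\|_{\mathcal H_2}$. In that norm the limits satisfy $\|Z_j\|\le C_s\,j!\,c^{-j}$. The same holds for matrices, in the matrix norm.

*Proof.* By Cauchy's estimate and the Fourier support, the norm of $Z_j^{R+1}-Z_j^R$ is at most
$$C(R+2)^se^{-\sigma_1R}\Big(\frac{R+1}\kappa\Big)^j\le C\,\frac{j!}{(\kappa\sigma_0)^j}\,(R+2)^se^{-(\sigma_1-\sigma_0)R}.$$
We used $t^j\le j!\,\sigma_0^{-j}e^{\sigma_0t}$. The right side is summable in $R$. The initial term $Z_j^{R_0}$ is bounded in the same way. $\square$

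**Proof of Theorem 1(b).** Let $\|f\|_{\mathcal A_\rho}=1$. By Lemma 5, $X^R$ is admissible. Let $R\to\infty$ in each Taylor coefficient of the identity $\Pi_R(L-zB)X^R=\Pi_Rf$. The limiting coefficients solve the formal equation, so by uniqueness they are the $X_j$ of (1).

Lemma 6 gives $\|X_j\|_{\mathcal X^3}\le Cj!c^{-j}$ in the scale (II). Estimates (6) and (8) now give (2).

For $c<c'<\rho g$ and $N=\lfloor c/\varepsilon\rfloor$, Stirling's formula gives
$$N^2\,N!\,(\varepsilon/c')^N\le CN^{5/2}(c/c')^Ne^{-N}\le Ce^{-c/\varepsilon}.\tag{13}$$
Applying (2) with $c'$ proves the last assertion. $\square$

**Proof of Theorem 1(c).** Put
$$G_0=(1-\Delta)^{-1},\qquad U=\varepsilon^{-1}v_\varepsilon+W-z-1,\qquad\mathsf q=\mathbf 1(|D|>\Lambda).$$
By (3), $\|\mathsf qUG_0\mathsf q\|_{H^{-1}\to H^{-1}}\le C/\Lambda$. Fix $\Lambda$ so that this is at most $1/2$. With $r=\lceil\log_2(1/\delta)\rceil$, define
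$$\mathcal G=G_0\sum_{j<r}(-\mathsf qUG_0)^j\mathsf q,\qquad\mathcal K=(1-\mathsf q)(1-U\mathcal G).\tag{14}$$
Since $H^\varepsilon-z=G_0^{-1}+U$, the sum telescopes:
$$1=(H^\varepsilon-z)\mathcal G+\mathcal K+(-\mathsf qUG_0)^r\mathsf q .$$
The last term has norm at most $\delta$ on $H^{-1}$.

The operator $\mathcal K$ is uniformly bounded on $H^{-1}$, and its range has frequencies at most $\Lambda$. It is therefore uniformly bounded into $\mathcal A_\rho$ and into each fixed $H^s$. Apply $(H^\varepsilon-z)^{-1}$ to the identity, and use (8) with part (a) or (b). $\square$

## 4. The effective matrices

Fix $k$ and a *cluster*: $m$ consecutive eigenvalues of $H_k^0$ at distance at least $\eta$ from the rest of its spectrum. Let $\psi:\mathbb C^m\to L^2_k$ be an isometry onto their spectral subspace. Constants depend on the cluster only through $\eta$ and an upper bound for its eigenvalues. Adjoints are taken in $\mathcal H$. In regime (F), formal identities are understood modulo $\varepsilon^N$.

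We seek a formal row $\Phi$ of $m$ two-scale functions and a formal $m\times m$ matrix $K$ with
$$L\Phi=B\Phi K,\qquad P\Phi_0=\psi,\qquad\psi^*\Phi=1.\tag{15}$$
Write $\phi_j=P\Phi_j$ and $\beta_j=Q\Phi_j$. The $Q$-part of (15) is
$$\beta_j=\chi\phi_j+r_j,\qquad r_j=\Delta_y^{-1}\Big(L_1\beta_{j-1}+L_2\beta_{j-2}-\sum_{a+b=j-2}\beta_aK_b\Big).\tag{16}$$
The $P$-part gives $K_0=\psi^*H_k^0\psi$ and, for $j\ge1$,
$$K_j=\psi^*P(vr_j),\qquad H_k^0\phi_j-\phi_jK_0=\sum_{a=1}^{j-1}\phi_aK_{j-a}-(1-\psi\psi^*)P(vr_j).\tag{17}$$
After diagonalizing $K_0$, the last equation is solved column by column on $(\operatorname{Ran}\psi)^\perp$, where the inverses have norm at most $1/\eta$. So (15) has a unique solution. As in (5), under $(\mathrm H_N)$,
$$\|\Phi_j\|_{\mathcal X^{N+1-j}}+\|K_j\|\le C,\qquad j<N,\tag{18}$$
with norms taken over one cell.

We symmetrize as in des Cloizeaux [dC]. Put
$$G=\Phi^*B\Phi=1+O(\varepsilon^2),\qquad\Psi=\Phi G^{-1/2},\qquad M=G^{1/2}KG^{-1/2}.$$
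Each $L_j$ is symmetric, so $GK=\Phi^*L\Phi$ is Hermitian. Thus $M=G^{-1/2}(GK)G^{-1/2}$ has Hermitian coefficients $M_j$, and
$$L\Psi=B\Psi M.\tag{19}$$
The pair $(\Psi,M)$ also satisfies (18).

By uniqueness, a change of $\psi$ conjugates all the $M_j$ by one unitary matrix. A translation of $v$ in $y$ leaves them unchanged.

**Proposition 7.** Under $(\mathrm A_\rho)$, for every $c\in(0,\rho g)$ and every $s$,
$$\|\Phi_j\|_{\mathcal X^s}+\|\Psi_j\|_{\mathcal X^s}+\|K_j\|+\|M_j\|\le C_s\,j!\,c^{-j}\qquad(j\ge0).$$

*Proof.* Let $\gamma$ be a circle enclosing exactly the cluster, at a fixed positive distance from $\sigma(H_k^0)$. Choose a fixed $R_1$ such that $f=\Pi_{R_1}\psi$ satisfies $\|f-\psi\|\le1/4$. Apply Lemma 5 to the columns of $f$, with $R_0\ge R_1$ large, and set
$$I^R=-\frac1{2\pi i}\oint_\gamma X^R\,dz,\qquad\tilde I^R=-\frac1{2\pi i}\oint_\gamma zX^R\,dz .$$
Both sequences are admissible, and $\Pi_RLI^R=B\tilde I^R$.

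By (9), $SI^R=\psi\psi^*f+O(1/R)$. Since $\psi^*S=\psi^*$, the matrix $\psi^*I^R$ has a uniformly bounded inverse. Hence
$$\Phi^R=I^R(\psi^*I^R)^{-1},\qquad K^R=\psi^*\tilde I^R(\psi^*I^R)^{-1}$$
are admissible, with $\psi^*\Phi^R=1$ and $S\Phi^R=\psi+O(1/R)$.

We claim that
$$\Pi_RL\Phi^R=B\Phi^RK^R.\tag{20}$$
For $\varepsilon\ne0$, the operator $SA_R^{-1}S$ is the resolvent of $S^{-1}\Pi_RL\Pi_RS^{-1}$ on $\Pi_R\mathcal H$. By (9), the Riesz projection of the latter operator for $\gamma$ is within $C/R$ of $\psi\psi^*$, so it has rank $m$. The $m$ columns of $S\Phi^R$ are independent and lie in its range. They therefore span an invariant subspace, and (20) holds with some matrix on the right. Applying $\psi^*$ identifies that matrix as $K^R$. Continuity covers $\varepsilon=0$.

Next,
$$G^R(\varepsilon):=\Phi^R(\bar\varepsilon)^*B(\varepsilon)\Phi^R(\varepsilon)=1+O(1/R)$$
is admissible. So are $(G^R)^{\pm1/2}$, defined by the binomial series, since these are Lipschitz functions of a matrix near $1$. Hence $\Phi^R(G^R)^{-1/2}$ and $(G^R)^{1/2}K^R(G^R)^{-1/2}$ are admissible too.

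Apply Lemma 6 to all these sequences. By (20), the limiting coefficients of $(\Phi^R,K^R)$ solve (15). Uniqueness finishes the proof. $\square$

## 5. Proof of Theorem 2

Use the cluster of the first $m(k)$ eigenvalues, with $\psi(k)$ measurable in $k$. For $\theta\in\mathbb T$, define $H_\theta$ and $J_\theta$ by replacing $x/\varepsilon$ with $x/\varepsilon+\theta$ in $H^\varepsilon$ and $J$. This changes neither $H^0$ nor any constant in §2.

For $\alpha\in\mathfrak B$, let $Z[\alpha]=\int Z(k)\alpha(k)\,dk$ denote the inverse Bloch transform in $x$. Define
$$\mathcal J_\theta\alpha=J_\theta\big(\Psi^{(N)}[\alpha]\big),\qquad\mathcal I\alpha=\psi[\alpha].$$
The map $\mathcal I$ is an isometry, and $1-\mathcal I\mathcal I^*\le\mathbf 1(H^0\ge E_*+2)$. We often write $H$ and $\mathcal J$ for $H_\theta$ and $\mathcal J_\theta$.

### 5.1 Approximate intertwining

**Lemma 8.** The norms $\|\mathbf M\|$ and $\|\mathcal J\|_{\mathfrak B\to H^1}$ are uniformly bounded, and $M^{(N)}(k)=M_0(k)+O(\varepsilon)$. Moreover,
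$$\|\mathcal J-\mathcal I\|_{\mathfrak B\to L^2}\le C\varepsilon,\qquad\|H\mathcal J-\mathcal J\mathbf M\|_{\mathfrak B\to H^{-1}}\le C\delta .$$

*Proof.* By Lemma 4, $H\mathcal J-\mathcal J\mathbf M$ is obtained by applying $J'$ to the inverse Bloch transform of $L\Psi^{(N)}-B\Psi^{(N)}M^{(N)}$. By (19), this residual equals
$$\begin{aligned}&\varepsilon^N(L_1\Psi_{N-1}+L_2\Psi_{N-2})+\varepsilon^{N+1}L_2\Psi_{N-1}\\&\quad-\sum_{a+b\ge N}\varepsilon^{a+b}P\Psi_aM_b-\sum_{a+b\ge N-2}\varepsilon^{a+b+2}Q\Psi_aM_b,\end{aligned}\tag{21}$$
where $0\le a,b<N$.

*Regime (F).* The scale (I) is not Hilbertian, so we apply Plancherel's theorem only to the scalar parts. With (18) it gives $\|\phi_j[\alpha]\|_{H^{N+1-j}}\le C\|\alpha\|$. The recursion (16) commutes with the Bloch transform:
$$\beta_j[\alpha]=\chi\phi_j[\alpha]+\Delta_y^{-1}\Big(L_1\beta_{j-1}[\alpha]+L_2\beta_{j-2}[\alpha]-\sum_{a+b=j-2}\beta_a[K_b\alpha]\Big).$$
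By induction, $\Phi_j[\cdot]$ is bounded from $\mathfrak B$ to $\mathcal X^{N+1-j}$ for $j<N$, and hence so is $\Psi_j[\cdot]$. All assertions now follow from Lemma 4 and (21), as in (6).

*Regime (A).* The scale (II) is Hilbertian, so Proposition 7 passes directly to $\Psi_j[\cdot]$. Apply it with $c'\in(c,\rho g)$, and put $t_j=j!(\varepsilon/c')^j$.

For $j<N$ we have $t_{j+1}/t_j\le c/c'<1$. Thus $\sum_{1\le j<N}t_j\le C\varepsilon$, which gives all assertions but the last.

If $a+b\ge N-2$, choose $a'\le a$ and $b'\le b$ with $a'+b'=N-2$. Then $t_at_b\le t_{a'}t_{b'}\le t_{N-2}$. So (21) contributes at most $CN^2t_{N-2}\le CN^2t_N$. This is $O(\delta)$ by (13). $\square$

Put $\mathcal E=H\mathcal J-\mathcal J\mathbf M$ and $\tilde{\mathcal J}=(H+\mu)^{-1}\mathcal J(\mathbf M+\mu)$. Then
$$\tilde{\mathcal J}-\mathcal J=-(H+\mu)^{-1}\mathcal E,\qquad H\tilde{\mathcal J}-\tilde{\mathcal J}\mathbf M=(H+\mu)^{-1}\mathcal E(\mathbf M+\mu).\tag{22}$$
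By (4), both operators are $O(\delta)$ from $\mathfrak B$ to $H^1$. Also by (4), $e^{-itH}$ is uniformly bounded on $H^1$. Duhamel's formula now proves **(c)**.

### 5.2 Completeness and the spectrum

We use the following Davis–Kahan bound [DK]. If $A,A'$ are self-adjoint and bounded below, $Z$ is bounded, and $h>0$, then
$$\|\mathbf 1(A\ge E+h)\,Z\,\mathbf 1(A'\le E)\|\le h^{-1}\|AZ-ZA'\|.\tag{23}$$
Indeed, after compression to these spectral subspaces, $Z=\int_0^\infty e^{-tA}(AZ-ZA')e^{tA'}dt$.

Apply (23) to the two resolvents in (7), with $Z=1$. This gives
$$\|(1-\mathcal I\mathcal I^*)\mathbf 1(H\le E_*+1)\|\le C\varepsilon .$$
Since $\tilde{\mathcal J}=\mathcal I+O(\varepsilon)$, for small $\varepsilon$ we obtain
$$\|\tilde{\mathcal J}\alpha\|\ge\tfrac12\|\alpha\|,\qquad\|\tilde{\mathcal J}^*u\|\ge\tfrac12\|u\|\tag{24}$$
for all $\alpha\in\mathfrak B$ and $u\in\operatorname{Ran}\mathbf 1(H\le E_*+1)$.

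Let $\lambda\in\sigma(H)$ with $\lambda\le E_*$. Take a unit vector $u$ in the range of $\mathbf 1(|H-\lambda|\le\delta)$. By (22), $\|(\mathbf M-\lambda)\tilde{\mathcal J}^*u\|\le C\delta$. By (24), $\operatorname{dist}(\lambda,\sigma(\mathbf M))\le C\delta$. The converse follows in the same way, using $\tilde{\mathcal J}$. This proves **(b)**.

### 5.3 The density of states

Let $\Theta$ be the closure of $\varepsilon^{-1}\mathbb L$ in $\mathbb T$, with its Haar probability measure. Call a bounded measurable family of operators $(A_\theta)_{\theta\in\Theta}$ *covariant* if conjugation by $u\mapsto u(\cdot+l)$ sends $A_\theta$ to $A_{\theta+l/\varepsilon}$, for every $l\in\mathbb L$. For nonnegative covariant families, put
$$\tau(A)=\int_\Theta\operatorname{Tr}(\mathbf 1_\Omega A_\theta\mathbf 1_\Omega)\,d\theta .$$
The integrated density of states is given by the Pastur–Shubin formula [PF]:
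$$\mathcal N^\varepsilon(E)=\tau\big(\mathbf 1(H\le E)\big).$$
In the setting of [CGG], $\Theta=\{0\}$ and this is their definition. By the Bloch transform, we also have $\mathcal N_{\mathbf M}(E)=\tau(\mathcal I\mathbf 1(\mathbf M\le E)\mathcal I^*)$.

Covariance and invariance of Haar measure give
$$\tau(A^*A)=\sum_{l\in\mathbb L}\int_\Theta\|\mathbf 1_{\Omega+l}A_\theta\mathbf 1_\Omega\|_{\rm HS}^2\,d\theta=\tau(AA^*).$$
This yields a comparison principle. Let $p,p'$ be covariant orthogonal projections, and let $A$ be covariant with $p'A$ injective on $\operatorname{Ran}p$. Then $\tau(p)\le\tau(p')$. Indeed, the partial isometry $U$ in the polar decomposition of $p'Ap$ is covariant, with $U^*U=p$ and $UU^*\le p'$.

The family $\tilde{\mathcal J}_\theta\mathcal I^*$ is covariant. This is because
$$(\mathcal J_\theta\alpha)(\cdot+l)=\mathcal J_{\theta+l/\varepsilon}(e^{ik\cdot l}\alpha),$$
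and $\mathbf M$ commutes with multiplication by $e^{ik\cdot l}$.

Take $h=C_2\delta$ with $C_2$ large. By (22) and (23), for every $E$,
$$\|\mathbf 1(H>E+h)\tilde{\mathcal J}\mathbf 1(\mathbf M\le E)\|\le\tfrac14,\qquad\|\mathbf 1(\mathbf M>E+h)\tilde{\mathcal J}^*\mathbf 1(H\le E)\|\le\tfrac14 .$$
Let $E\le E_*$. By (24), $\mathbf 1(H\le E+h)\tilde{\mathcal J}$ is injective on $\operatorname{Ran}\mathbf 1(\mathbf M\le E)$. Likewise, $\mathbf 1(\mathbf M\le E+h)\tilde{\mathcal J}^*$ is injective on $\operatorname{Ran}\mathbf 1(H\le E)$. The comparison principle gives
$$\mathcal N_{\mathbf M}(E)\le\mathcal N^\varepsilon(E+h),\qquad\mathcal N^\varepsilon(E)\le\mathcal N_{\mathbf M}(E+h).$$
This proves **(a)**.

### 5.4 Regular energies

Take $E_*>E$. Let $\lambda_\ell(k,\varepsilon)=E_\ell(k)+O(\varepsilon)$ be the ordered eigenvalues of $M^{(N)}(k)$.

*Regime (F).* On a neighbourhood of the compact set $\{k:E_\ell(k)=E\}$, the eigenvalue $E_\ell(k)$ is uniformly isolated. Let $e_\ell(k,\varepsilon)$ be the real polynomial $K^{(N)}=M^{(N)}$ of this one-element cluster. It is smooth in $k$. Indeed, after conjugation by $e^{ik\cdot x}$, the recursion (16)–(17) depends on $k$ only through polynomials, the simple eigenpair and its reduced resolvent.

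On this neighbourhood, $\lambda_\ell$ and an associated eigenvector $\mathsf a(\varepsilon)$ of $M^{(N)}$ are holomorphic in a fixed disc around $\varepsilon=0$. By (19), a scalar normalization of the series $\Psi\mathsf a$ solves (15) for the one-element cluster, with $K=\lambda_\ell$. Uniqueness gives $\lambda_\ell=e_\ell+O(\varepsilon^N)$, uniformly in $k$.

Extend $e_\ell$ to all $k$ by multiplying $e_\ell-E_\ell$ by a smooth cutoff equal to $1$ near $\{E_\ell=E\}$. Put $e_\ell=E_\ell$ for bands that miss $E$. Since $\nabla E_\ell\neq0$ on the level set, the implicit function theorem shows that
$$\nu(E',\varepsilon)=\sum_\ell\int\mathbf 1\big(e_\ell(k,\varepsilon)\le E'\big)\,dk$$
is smooth near $(E,0)$. Away from the level set, $e_\ell$ and $\lambda_\ell$ lie on the same side of $E'$. Part (a) therefore gives
$$\nu(E-C\varepsilon^N,\varepsilon)\le\mathcal N^\varepsilon(E)\le\nu(E+C\varepsilon^N,\varepsilon).$$
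Taylor's formula yields the expansion in (d).

*Regime (A).* Pick $k_0$ and $\ell$ with $E_\ell(k_0)=E$. We may choose $m(k)$ constant and $\psi(k)$ continuous on a ball around $k_0$. Then $\lambda_\ell=E_\ell+O(\varepsilon)$ is continuous on that ball. Since $\nabla E_\ell(k_0)\neq0$, its range contains a fixed neighbourhood of $E$. That neighbourhood lies in $\sigma(\mathbf M)$, and part (b) gives the gap bound. This proves **(d)**. $\square$

**Corollary 9.** Let $\mathbb L=\Gamma$, let $1/\varepsilon\in\mathbb N$ be large, and let $E_\ell(k)$ be simple. Let $(\Phi,K)$ solve (15) for this one-element cluster. In either regime, the $\ell$-th eigenvalue $E_\ell^\varepsilon(k)$ of $H_k^\varepsilon$ has an eigenfunction $\psi^\varepsilon$ with
$$|E_\ell^\varepsilon(k)-K^{(N)}|+\|\psi^\varepsilon-J\Phi^{(N)}\|_{H^1(\Omega)}\le C\delta .$$

*Proof.* The computation (21), carried out on one fibre, gives $\|(H_k^\varepsilon-K^{(N)})J\Phi^{(N)}\|_{H^{-1}}\le C\delta$. Also $J\Phi^{(N)}=\psi+O(\varepsilon)$ in $L^2$. By (7) and the min-max principle, $E_\ell^\varepsilon(k)$ is the only eigenvalue of $H_k^\varepsilon$ in a fixed neighbourhood of $E_\ell(k)$. Let $\psi^\varepsilon$ be the projection of $J\Phi^{(N)}$ onto its eigenspace. The spectral theorem and (4) give both bounds. $\square$

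For $N=3$, this proves the $O(\varepsilon^3)$ estimate in $L^2$ for the three-term two-scale expansion conjectured in [CGG, Appendix B], under $(\mathrm H_3)$ and with the eigenfunction suitably normalized.

## 6. Proof of Theorem 3

**Parts (b) and (c).** Let $a(t)=\sum_{q\ge1}a_q\cos(qt)$, with summable coefficients $a_q\ge0$. For $\varepsilon=1/q$,
$$\varepsilon^{-1}v_\varepsilon=q\,a(n\cdot x)\cos(qn\cdot x)=\tfrac12qa_q+U(x),$$
where all Fourier coefficients of $U$ are nonnegative.

Given $u\in H^1(\mathbb R^d)$, let $\tilde u$ have Fourier transform $|\hat u|$. Then $\|\tilde u\|=\|u\|$, $\|\nabla\tilde u\|=\|\nabla u\|$, and $\langle\tilde u,U\tilde u\rangle\ge|\langle u,Uu\rangle|$. Hence $\inf\sigma(-\Delta-U)\le\inf\sigma(-\Delta+U)$, and therefore
$$\omega(1/q)\ge qa_q .$$

For (b), take $a_q=q^{-2}e^{-\rho gq}$. The series for $a(n\cdot x)$ converges uniformly on $|\operatorname{Im}x|<\rho$.

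For (c), take $a_q=j\,2^{-j(N+1)}$ when $q=2^j$, and $a_q=0$ otherwise. Then $\sum a_qq^{N+\alpha}<\infty$ for every $\alpha<1$, so $a\in C^{N,\alpha}$.

**Part (a).** Here $\chi=-v/g^2$ and $H^0-z=1-\Delta$. In Fourier variables, $H^\varepsilon$ acts on each coset $\xi+\varepsilon^{-1}n\mathbb Z$ as a real symmetric Jacobi matrix. Let $F(\xi,\varepsilon)$ be the entry of its resolvent from frequency $\xi$ to frequency $\xi-n/\varepsilon$.

Let $F_N(\xi,\varepsilon)$ be the corresponding entry of $\mathcal R_N$. By (1), it is a polynomial in $\varepsilon$ of degree at most $N$. Both entries are continuous in $\xi$. Operator bounds therefore pass to entries, by testing on functions whose Fourier transforms concentrate at one frequency.

Theorem 1(a) with $N=1$ gives
$$|F(\xi,\varepsilon)|\le C\varepsilon\qquad\text{for all }\xi.\tag{25}$$
By symmetry, $F(p+n/\varepsilon,\varepsilon)$ is also the entry from $p$ to $p+n/\varepsilon$. So Theorem 1(a) with $N=2$ gives, locally uniformly in $p$,
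$$F(p+n/\varepsilon,\varepsilon)=-\frac{\varepsilon}{g^2(1+|p|^2)}+O(\varepsilon^2).\tag{26}$$

Suppose that (2) holds, with values in $L^2$, for some $c>\rho g$, all $N$ and all small $\varepsilon$. Fix $1<t_0<c/(\rho g)$. Put
$$\lambda=\frac N{\rho g},\qquad\xi=\lambda n,\qquad\pi_N(t)=\lambda F_N(\xi,t/\lambda).$$
Then $\rho|\xi|=N$. For $0<t\le t_0$,
$$|\lambda F(\xi,t/\lambda)-\pi_N(t)|\le C\lambda e^NN!\Big(\frac{t_0\rho g}{cN}\Big)^N\le CN^{3/2}\Big(\frac{t_0\rho g}c\Big)^N\longrightarrow0.\tag{27}$$
By (25), the polynomials $\pi_N$, of degree at most $N$, are uniformly bounded on $[0,t_0]$.

The Bernstein–Walsh inequality gives $|\pi_N(t)|\le Ce^{N\mathfrak g(t)}$ for complex $t$, where $\mathfrak g$ is the Green function of $\mathbb C\setminus[0,t_0]$ with pole at infinity. Near the interior point $t=1$, we have $\mathfrak g(t)\le C|\operatorname{Im}t|$. So the entire functions $s\mapsto\pi_N(1+s/\lambda)$ are locally uniformly bounded. By Montel's theorem, a subsequence converges to an entire function.

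For real $s$, set $t=1+s/\lambda$ and $\varepsilon=t/\lambda$. Then $\xi-n/\varepsilon=sn/t\to sn$. By (26) and (27), the limit on the real axis is
$$-\frac1{g^2(1+g^2s^2)} .$$
This function has poles at $s=\pm i/g$, so it has no entire extension. This contradiction proves (a). $\square$
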